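\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ov}{\overline}
\newcommand{\hc}{\widehat c}
\newcommand{\hch}{\widehat{\rm ch}}
\newcommand{\hdeg}{\widehat{\deg}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

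\begin{document}

\title{A restriction inequality for hermitian vector bundles\\ and N\'eron's theorem in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We prove an arithmetic analogue of Bogomolov's restriction theorem. It bounds the instability of the fibre of a stable hermitian vector bundle at an algebraic point of a curve by the product of the arithmetic discriminant of the bundle and the canonical height of the point. The constant is explicit and cannot be improved in general. We deduce an extension of N\'eron's theorem on numerically trivial line bundles to all ranks: a vector bundle on a projective variety over $\Qb$ is numerically flat if and only if the slopes of its fibres grow at most like the square root of the height. On a curve we determine the slopes of the fibres of any vector bundle up to an error of this size.

\textbf{R\'esum\'e.} Nous d\'emontrons un analogue arithm\'etique, avec une constante optimale, du th\'eor\`eme de restriction de Bogomolov. Nous en d\'eduisons qu'un fibr\'e vectoriel sur une vari\'et\'e projective sur $\Qb$ est num\'eriquement plat si et seulement si les pentes de ses fibres croissent au plus comme la racine carr\'ee de la hauteur. En rang un, on retrouve un th\'eor\`eme de N\'eron.

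\section{Introduction}

Bott-Chern classes record how the characteristic forms of a hermitian vector bundle react to a change of metric or to an exact sequence \cite{BGS}. They are the archimedean part of the arithmetic Chern classes of H. Gillet and C. Soul\'e \cite{GS1}. Their singular counterparts, characterized axiomatically by J. I. Burgos Gil and R. Li\c{t}canu \cite{BL} and in the equivariant case by S. Tang \cite{Ta}, relate a bundle on a variety to a bundle on a subvariety. Such relations are usually identities between degrees. In this paper the subvariety is an algebraic point, and we ask what the characteristic classes of a bundle say about its fibre beyond the degree.

Let $X$ be a projective variety over $\Qb$ and let $h\geq1$ be a Weil height attached to an ample line bundle. The fibre of a hermitian line bundle $\ov L$ at a point $x$ has one invariant, its degree $h_L(x)$. Two facts about it are basic in diophantine geometry.

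(i). (N\'eron's theorem \cite{Ne}) If $L$ is numerically trivial, then $h_L(x)=O(\sqrt{h(x)})$.

(ii). (Cauchy-Schwarz inequality) On a curve, the constant in (i) is governed by the N\'eron-Tate height of $L$. By G. Faltings and P. Hriljac \cite{Fa,Hr}, this height is an arithmetic self-intersection number.

The fibre $\ov E_x$ of a hermitian vector bundle of rank $r$ is a lattice. It has $r$ slopes $\mu_1(\ov E_x)\geq\cdots\geq\mu_r(\ov E_x)$, which give the heights of its shortest independent vectors up to a bounded error. Only their sum is a height function. If $E$ is numerically flat, that is, if $E$ and $E^\vee$ are nef, the formalism of heights on projective bundles shows that each slope is $o(h(x))$. The proof of (i) uses the group law of the Picard variety, which has no analogue in higher rank. We shall prove that both facts nevertheless persist.

(i'). (Theorem~\ref{neron}) \emph{A vector bundle $E$ on $X$ is numerically flat if and only if $\mu_i(\ov E_x)=O(\sqrt{h(x)})$ for all $i$.}

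(ii'). (Theorem~\ref{main}) \emph{Let $E$ be a stable bundle of rank $r$ on a curve, with its Narasimhan-Seshadri metrics, and let $\Delta$ be the degree of $2r\hc_2-(r-1)\hc_1^{\,2}$ on an arithmetic surface. Then}
\[
\sum_{i=1}^r\big(\mu_i(\ov E_x)-\mu(\ov E_x)\big)^2\leq\frac{\Delta}{r}\,\max\Big\{w(x),\frac{r^2\Delta}{4}\Big\}.
\]

Here $\mu$ is the mean slope and $w(x)$ is the degree of the cotangent line at $x$, normed by coordinate discs. There is no error term, and Example~\ref{sharp} shows that the constant is optimal. For an arbitrary bundle on a curve, with Harder-Narasimhan slopes $\nu_1\geq\cdots\geq\nu_r$, we obtain $\mu_i(\ov E_x)=\nu_ih(x)+O(\sqrt{h(x)})$. This determines the heights of the smallest solutions of a specialized linear system (Corollary~\ref{siegel}).

The closest earlier work is that of A. Moriwaki, who proved that $\Delta\geq0$ \cite{Mo1} and studied the bundles with $\Delta<0$ \cite{Mo2}. C. Soul\'e applied this inequality to extensions of line bundles \cite{So}, and J. Gao has recently given an adelic version of it \cite{Ga}. Moriwaki's inequality is our main input. The plan of modifying the bundle along a divisor and applying the inequality to the result is the one F. Bogomolov used for his restriction theorem on algebraic surfaces \cite{Bog}. The use of covers to realize fractional modifications comes from the theory of parabolic bundles \cite{Bis}. What has to be added is an exact computation of the Bott-Chern term of the modification (Proposition~\ref{modif}) and, in higher dimension, a family of curves on which the discriminant is constant (Lemma~\ref{constant}).

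The question behind this work is P. Colmez's conjecture \cite{Co}, which predicts the exact degrees of the eigenlines in the fibres of Hodge bundles at CM points. The arithmetic fixed point formula reaches abelian CM fields \cite{MaR}, and an averaged form is known for all CM fields \cite{AGHM,YZ}. We have not been able to prove this conjecture or any new case of it. Our results bound the degrees of all subspaces of all fibres, but they do not compute any of them.

\section{Slopes of the fibres of a vector bundle}

In this section we fix notation and recall some properties of slopes. All varieties are defined over a totally imaginary number field $K\subset\Qb$, which we enlarge whenever this is convenient. Arithmetic degrees and intersection numbers are divided by $[K:\Q]$, so they do not change when $K$ is enlarged. Analytic data attached to the embeddings $\sigma:K\to\C$ are chosen compatibly with complex conjugation. Stability of a vector bundle means slope stability over $\Qb$.

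Let $\ov V$ be a hermitian vector bundle of rank $r$ on ${\rm Spec}\,\cO_K$, and put $\mu(\ov V)=\hdeg\,\ov V/r$. It has a Harder-Narasimhan filtration by saturated submodules, which is compatible with extensions of $K$ (cf. \cite[Appendix]{Bo}). We write $\mu_{\max}=\mu_1\geq\cdots\geq\mu_r=\mu_{\min}$ for the slopes of this filtration, repeated according to the ranks, and we set
\[
\Var(\ov V)=\sum_{i=1}^r\big(\mu_i(\ov V)-\mu(\ov V)\big)^2.
\]
Submodules and quotients carry the induced metrics. With $W$ running over the saturated submodules, we have
\begin{equation}\label{minmax}
\mu_i(\ov V)=\max_{\rk W\geq i}\mu_{\min}(\ov W)=\min_{\rk W<i}\mu_{\max}(\ov{V/W}).
\end{equation}

\begin{lem}\label{filt}
Let $0=V_0\subset\cdots\subset V_l=V$ be saturated submodules and let $\nu_1\geq\cdots\geq\nu_l$ be real numbers. Assume that every slope of $\ov{V_j/V_{j-1}}$ is within $c$ of $\nu_j$. Then $|\mu_i(\ov V)-\nu_j|\leq c$ whenever $\rk V_{j-1}<i\leq\rk V_j$.
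\end{lem}
\begin{proof}
The slopes of an extension lie between the smallest and the largest slope of its two terms. Hence $\mu_{\min}(\ov{V_j})\geq\nu_j-c$ and $\mu_{\max}(\ov{V/V_{j-1}})\leq\nu_j+c$, and (\ref{minmax}) applies.
\end{proof}

\begin{defn}
Let $E$ be a vector bundle on a projective variety $X$. A model of $X$ is an integral projective flat $\cO_K$-scheme $\cX$ with generic fibre $X$. A model of $E$ is a vector bundle $\cE$ on such a scheme which extends $E$, together with continuous hermitian metrics. A point $x\in X(K)$ extends to a section $\ov x$ of $\cX$, and we write $\ov E_x=\ov x^{\,*}\ov\cE$.
\end{defn}

\begin{rem}\label{models}
Models exist, since a twist of $E$ is pulled back from a Grassmannian. Any two of them can be compared on a third model of $X$, where the lattices are commensurable and the metrics are equivalent. So the functions $x\mapsto\mu_i(\ov E_x)$ on $X(\Qb)$ depend on the model only up to bounded functions. A filtration of $E$ by subbundles extends to a filtration by subbundles on a suitable model, namely the closure of the corresponding section of the flag bundle.
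\end{rem}

\section{Bott-Chern classes and the arithmetic discriminant}

This section collects the facts on arithmetic Chern classes which we need. From now on metrics are smooth. Let $\cC$ be a regular model of a smooth geometrically connected projective curve $C$. We identify a class of codimension two on $\cC$ with its degree.

\begin{defn}
The discriminant of a hermitian vector bundle $\ov\cE$ of rank $r$ on $\cC$ is
\[
\Delta(\ov\cE)=2r\,\hc_2(\ov\cE)-(r-1)\,\hc_1(\ov\cE)^2=\hc_1(\ov\cE)^2-2r\,\hch_2(\ov\cE).
\]
On a model which is not regular, it is computed after pulling back to a desingularization.
\end{defn}

Desingularizations exist and can be taken to be isomorphisms over the regular locus \cite{Li}. By the projection formula, intersection numbers are multiplied by $\deg f$ under pull-back by a generically finite map $f$ of models.

\begin{thm}[Moriwaki \cite{Mo1}]\label{bogomolov}
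If the generic fibre of $\cE$ is semistable, then $\Delta(\ov\cE)\geq0$ for every choice of hermitian metrics.
\end{thm}

We denote by $R(k)$ the curvature of a metric $k$ multiplied by $i/2\pi$. We shall use the following properties of the Bott-Chern class of ${\rm ch}_2$, for which we refer to \cite{BGS,Do,GS1}.

(i). (Change of metric) For a smooth family of metrics $k_s$ on $\cE$,
\[
\frac{d}{ds}\hch_2(\cE,k_s)=-\frac1{2[K:\Q]}\sum_\sigma\int_{C_\sigma}\Tr\big(k_s^{-1}\dot k_s\,R(k_s)\big).
\]

(ii). (Exact sequences) Let $\cG\subset\cE$ be a subbundle, and give $\cG$ and $\cE/\cG$ the induced metrics. Then $\hch_2(\ov\cE)-\hch_2(\ov\cG)-\hch_2(\ov{\cE/\cG})$ is a universal multiple of
\[
\frac1{[K:\Q]}\sum_\sigma\int_{C_\sigma}\Tr(\beta^*\wedge\beta),
\]
where $\beta$ is the second fundamental form. The integrand vanishes on any open set where the sequence splits holomorphically and orthogonally.

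A metric is called projectively flat if its curvature is a form times the identity. On a disc, such a metric has a holomorphic frame which is orthonormal up to a common positive function. A stable bundle on a compact Riemann surface has a projectively flat metric. Conversely, a bundle with such a metric is stable if and only if it has no parallel subbundle other than $0$ and itself \cite{NS}.

\section{Modification along a section}

We now modify a bundle along a section, with rational weights, and compute the change in the discriminant.

\begin{defn}
A framed point of a model $\cC$ of $C$ consists of a point $x\in C(K)$ such that $\cC$ is smooth over $\cO_K$ along $\ov x$, and, for each $\sigma$, an open neighbourhood $U_\sigma\subset C_\sigma$ of $x$ with a coordinate $z$ identifying $(U_\sigma,x)$ with the unit disc and its centre. We set
\[
w(x)=\hdeg\big(\ov x^{\,*}\Omega_{\cC/\cO_K}\big),\qquad\text{where }\|dz\|_\sigma=1\text{ at }x.
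\]
\end{defn}

Every section of a regular model lies in the smooth locus, so every algebraic point can be framed after enlarging $K$ and desingularizing.

Let $x$ be a framed point, and let $\ov\cE$ be a bundle of rank $r\geq2$ on $\cC$ with projectively flat metrics $k$. Let $0=F_0\subset\cdots\subset F_l=E_x$ be saturated submodules. Denote by $r_i$ the rank of $F_i/F_{i-1}$ and put $m_i=\mu(\ov{F_i/F_{i-1}})$. We fix rational numbers $a_1\geq\cdots\geq a_l$ such that
\begin{equation}\label{weights}
\sum_ir_ia_i=0,\qquad\|a\|^2:=\sum_ir_ia_i^2\leq\frac4{r^3}.
\end{equation}
Note that $a_1-a_l\leq\sqrt2\,\|a\|\leq1$.

\subsection*{The modified bundle}

We first extend the filtration. A power of an ample line bundle on $\cC$ is trivial along $\ov x$, because the class group of $K$ is finite. A higher power then has a section which vanishes nowhere on $\ov x$. Thus $\ov x$ has an affine neighbourhood. Split the filtration $F_\bullet$ as a filtration of projective $\cO_K$-modules, and lift the summands to sections of $\cE$ over this neighbourhood. Near $\ov x$ this gives a filtration of $\cE$ by subbundles which restricts to $F_\bullet$. We replace $\cC$ by a desingularization of the closure of the resulting section of the flag bundle, which changes nothing near $\ov x$. So we may assume that $\cC$ is regular and that $F_\bullet$ is the restriction of a filtration $\cG_\bullet$ of $\cE$ by subbundles. We write $\gr_i=\cG_i/\cG_{i-1}$.

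Let $N$ be a positive integer such that all $n_i=Na_i$ are integers. Choose finitely many local equations of the Cartier divisor $\ov x$, and a finite Galois cover $f:Y\to C$ over $\Qb$ on which they all become $N$-th powers. After enlarging $K$, the cover extends to a map $f:\cY\to\cC$ from a regular model of $Y$. Since $\cY$ is normal, the $N$-th roots define an effective Cartier divisor $D$ with $ND=f^*\ov x$. We set
\[
\cE'=\sum_if^*\cG_i(n_iD)\subset f^*\cE\otimes K(Y).
\]
A local splitting of $\cG_\bullet$ shows that $\cE'$ is locally free, and that it has a filtration by subbundles with quotients $f^*\gr_i(n_iD)$. In particular $\det\cE'=f^*\det\cE$.

\begin{lem}\label{auto}
Let $u$ be a holomorphic automorphism of $E_\sigma$ over $U_\sigma$ which is the identity at $x$. Then $f^*u$ is an automorphism of $E'$ over $f^{-1}(U_\sigma)$.
\end{lem}
\begin{proof}
We have $f^*E(n_lD)\subset E'\subset f^*E(n_1D)$. Since $u-1$ is divisible by $z$, it maps $E'$ into $f^*E((n_1-N)D)$, and $n_1-N\leq n_l$. The same holds for $u^{-1}$.
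\end{proof}

\begin{lem}\label{semistable}
If $E$ is stable, then $E'$ is semistable.
\end{lem}
\begin{proof}
The bundle $E'$ is equivariant under the Galois group of $f$. If it is not semistable, its maximal destabilizing subbundle $H'$ is invariant. By Galois descent, $H'$ coincides at the generic point with $f^*H$ for a subbundle $H\subset E$ of some rank $p$ with $0<p<r$.

Let $A$ be the sum of the $p$ largest weights, each $a_i$ being counted $r_i$ times. Then $\wedge^pE'\subset\wedge^pf^*E(NA\cdot D)$. As $f^*\det H$ is saturated in $\wedge^pf^*E$, we get $\deg H'\leq\deg f\cdot(\deg H+A)$. The Cauchy-Schwarz inequality and (\ref{weights}) give
\[
A\leq\sqrt{p(r-p)/r}\;\|a\|\leq\frac{\sqrt r}2\|a\|\leq\frac1r.
\]
On the other hand $r\deg H\leq p\deg E-1$, because $E$ is stable. Hence $\deg H'/p\leq\deg f\cdot\deg E/r=\deg E'/r$, which is a contradiction.
\end{proof}

\subsection*{The modified metric}

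Fix $\eta>0$ and a smooth convex function $\psi$ with $\psi(t)=0$ for $t\leq\eta$ and $\psi(t)=t-2\eta$ for $t\geq3\eta$. On $C_\sigma$, let $g$ be equal to $\psi(-\log|z|)$ on $U_\sigma$ and to $0$ elsewhere. We give $\cO(\ov x)$ the metric $\|1\|=e^{-g}$, and $\cO(D)$ the $N$-th root of its pull-back. The first Chern form $c$ of $\cO(\ov x)$ is non-negative, invariant under rotation and of mass one. It is supported in an annulus on which $0\leq g\leq\eta$. Write $\widehat x$ for the arithmetic Chern class of $\cO(\ov x)$. For any hermitian line bundle $\ov M$ we have
\begin{equation}\label{inter}
\hc_1(\ov M)\cdot\widehat x=\hdeg\,\ov M_x+\frac1{[K:\Q]}\sum_\sigma\int g\,c_1(\ov M).
\end{equation}
The restriction of $\cO(\ov x)$ to $\ov x$ is the tangent line, with $\|\partial/\partial z\|=e^{2\eta}$. Therefore
\begin{equation}\label{self}
\widehat x^{\,2}=-w(x)+O(\eta).
\end{equation}

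On $U_\sigma$, choose a holomorphic frame of $E$ which is orthonormal up to a common function. After a constant unitary change of frame, it is adapted to $F_\bullet$ at $x$. It gives an orthogonal holomorphic decomposition $E=P_1\oplus\cdots\oplus P_l$ over $U_\sigma$, with $F_i=(P_1\oplus\cdots\oplus P_i)_x$. The filtration $\cG_\bullet$ also splits holomorphically on the disc, and it has the same value at $x$. So there is a holomorphic automorphism $u$ of $E$ over $U_\sigma$ such that
\[
u(x)=1,\qquad u(\cG_i)=P_1\oplus\cdots\oplus P_i.
\]
By Lemma~\ref{auto}, we have $E'=\bigoplus_if^*P_i(n_iD)$ over $f^{-1}(U_\sigma)$. We define a smooth metric $k'$ on $E'$ as the orthogonal sum of the tensor product metrics over $f^{-1}(U_\sigma)$, and as $f^*k$ away from the preimage of the support of $g$. The two definitions agree where both apply.

\begin{prop}\label{modif}
With these metrics we have
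\[
\frac{\Delta(\ov{\cE'})}{\deg f}=\Delta(\ov\cE)-2r\sum_ir_ia_im_i-r\|a\|^2\,\widehat x^{\,2}.
\]
\end{prop}
\begin{proof}
Since $\sum r_in_i=0$, the equality $\det\cE'=f^*\det\cE$ is an isometry. So we have to show that
\begin{equation}\label{goal}
\frac{\hch_2(\cE',k')}{\deg f}-\hch_2(\cE,k)=\sum_ir_ia_im_i+\frac12\|a\|^2\,\widehat x^{\,2}.
\end{equation}
The idea is to deform $k$ until the algebraic filtration $\cG_\bullet$ is orthogonally split near $x$, and to check that the left-hand side does not move.

Regard $u$ as a matrix in the chosen frame, and put $u_s(z)=u(sz)$ for $0\leq s\leq1$. Then $u_0=1$, $u_1=u$ and $u_s(x)=1$. Let $U'\subset U_\sigma$ be a relatively compact open disc containing the support of $g$. Let $\chi$ be a smooth function with values in $[0,1]$ and compact support in $U_\sigma$, equal to $1$ on $U'$. We set
\[
k_s=\chi\,u_s^*k+(1-\chi)k.
\]
Let $k'_s$ be the metric on $E'$ equal to $u_s^*k'$ over $U'$ and to $f^*k_s$ away from the preimage of the support of $g$. It is well defined and smooth by Lemma~\ref{auto}. Denote by $J(s)$ the left-hand side of (\ref{goal}) computed with $k_s$ and $k'_s$.

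We claim that $J$ is constant, and we use property (i) of Section 3. The two integrands correspond under $f$ outside $U'$. Over $U'$, put $b=\dot u_su_s^{-1}$. After conjugation by $u_s$, the integrands become $2\,{\rm Re}\Tr(b\,R(k))$ and $2\,{\rm Re}\Tr(f^*b\,R(k'))$. By construction,
\[
R(k')=f^*R(k)+\bigoplus_ia_i\,f^*c\cdot{\rm Id}_{P_i}.
\]
Hence the contribution of $\sigma$ to $dJ/ds$ is a multiple of
\[
{\rm Re}\sum_ia_i\int_{U'}\Tr(b_{ii})\,c,
\]
where $b_{ii}$ is the diagonal block of $b$ on $P_i$. Each function $\Tr(b_{ii})$ is holomorphic and vanishes at $z=0$, and $c$ is invariant under rotation. So the integrals vanish, and the claim follows.

It remains to compute $J(1)$. Give $\gr_i$ the metric induced by $k_1$. Then $k'_1$ induces the tensor product metric on $f^*\gr_i(n_iD)$. Over $U'$, the filtrations of $(E,k_1)$ and of $(E',k'_1)$ both split holomorphically and orthogonally. Away from the support of $g$, the second is the pull-back of the first. By property (ii) of Section 3, their Bott-Chern terms cancel in $J(1)$. Thus
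\begin{align*}
J(1)&=\sum_i\Big(\frac{\hch_2\big(f^*\ov{\gr}_i\otimes\ov{\cO(D)}^{\,n_i}\big)}{\deg f}-\hch_2(\ov{\gr}_i)\Big)\\
&=\sum_i\Big(a_i\,\hc_1(\ov{\gr}_i)\cdot\widehat x+\frac12r_ia_i^2\,\widehat x^{\,2}\Big).
\end{align*}
We have $k_1=k$ at $x$, so the fibre of $\ov{\gr}_i$ at $x$ has degree $r_im_i$. Over $U'$, the bundle $\ov{\gr}_i$ is isometric to $\ov P_i$. Its first Chern form there is $r_i\vartheta$, where $R(k)=\vartheta\cdot{\rm Id}$. When we apply (\ref{inter}), the integrals of $g\vartheta$ therefore appear with the total coefficient $\sum r_ia_i=0$. This proves (\ref{goal}).
\end{proof}

\section{The restriction inequality}

We can now prove the main inequality and discuss its sharpness.

\begin{thm}\label{main}
Let $x$ be a framed point of a model $\cC$ of a smooth projective curve. Let $\ov\cE$ be a hermitian vector bundle of rank $r$ on $\cC$ with stable generic fibre and projectively flat metrics, and write $\Delta=\Delta(\ov\cE)$. Then
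\[
\Var(\ov E_x)\leq\frac\Delta r\,\max\Big\{w(x),\frac{r^2\Delta}4\Big\}.
\]
\end{thm}
\begin{proof}
Put $V=\Var(\ov E_x)$ and $w=w(x)$. The right-hand side is non-negative by Theorem~\ref{bogomolov}, so we may assume that $V>0$. Take for $F_\bullet$ the Harder-Narasimhan filtration of $\ov E_x$. By Lemma~\ref{semistable} and Theorem~\ref{bogomolov}, we have $\Delta(\ov{\cE'})\geq0$. We apply Proposition~\ref{modif} and (\ref{self}), and let $\eta$ tend to $0$. This gives
\[
2\sum_ir_ia_im_i\leq\frac\Delta r+w\|a\|^2
\]
for all decreasing rational weights satisfying (\ref{weights}). By continuity the same holds for real weights. Choosing $a_i=t(m_i-\mu(\ov E_x))$, we obtain
\begin{equation}\label{quad}
2tV\leq\frac\Delta r+wt^2V\qquad\text{for }0<t\leq t_0:=\frac2{\sqrt{r^3V}}.
\end{equation}
If $wt_0\geq1$, we take $t=1/w$ and find $V\leq w\Delta/r$. If $wt_0<1$, we take $t=t_0$ and find $t_0V\leq\Delta/r$, that is, $V\leq r\Delta^2/4$.
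\end{proof}

\begin{cor}
Under the same assumptions on $\ov\cE$, if $\Delta(\ov\cE)=0$, then $\ov E_x$ is semistable for every $x\in C(\Qb)$.
\end{cor}

\begin{exa}\label{sharp}
Let $q:\cC'\to\cC$ be an \'etale double cover of smooth models, with geometrically connected fibres of genus at least two, and let $\iota$ be its involution. Such covers exist over some $\cO_K$. Indeed, their moduli stack in a given genus is smooth and surjective over $\mathbb Z$ with geometrically irreducible generic fibre, so \cite{MB} applies.

Let $y\in C'(\Qb)$ and $x=q(y)$. We frame $x$ by discs of a fixed radius in a fixed finite atlas. Then $w(x)$ is a height attached to the canonical bundle, up to $O(1)$. Let $B$ be minus the self-intersection of $\cO(\ov y-\iota\ov y)$ with a flat metric. The two sections are disjoint, and they stay uniformly apart at the archimedean places. So adjunction gives $B=2w(x)+O(1)$.

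Let $\ov\cL$ be a flat hermitian line bundle on $\cC'$ whose cube is generically $\cO(y-\iota y)$, and let $\ov\cE=q_*\ov\cL$. If $B>0$, then $\iota^*L\not\simeq L$, so $E$ is stable. From $q^*\ov\cE=\ov\cL\oplus\iota^*\ov\cL$ we get
\[
\Delta(\ov\cE)=-\frac12(\ov\cL-\iota^*\ov\cL)^2=\frac{2B}9.
\]
The two slopes of $\ov E_x$ differ by $B/3$, so $\Var(\ov E_x)=B^2/18$. For large $w(x)$, the bound of Theorem~\ref{main} is $Bw(x)/9$. The ratio of the two sides is $B/2w(x)$, which tends to $1$.
\end{exa}

\section{Curves through an algebraic point}

The aim of this section is to apply Theorem~\ref{main} in any dimension. Through a general point $x$ we shall draw a curve on which the discriminant is independent of $x$ and $w(x)=O(h(x))$.

\begin{defn}
A vector bundle $E$ on a smooth projective variety $X$ is of unitary type if, for every $\sigma$, it has a projectively flat metric on $X_\sigma$ with no parallel subbundle other than $0$ and itself.
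\end{defn}

\begin{thm}\label{generic}
If $E$ is of unitary type, there are a dense open subset $X^\circ\subset X$ and a constant $c$ such that $\Var(\ov E_x)\leq c\,h(x)$ for all $x\in X^\circ(\Qb)$.
\end{thm}

Let $n=\dim X\geq1$. By Remark~\ref{models} we may use a model $(\cX,\ov\cE)$ with projectively flat metrics. By \cite{CMPT,GLL}, a projective flat $\cO_K$-scheme whose fibres have pure dimension $n$ has a finite surjective morphism to $\PP^n_{\cO_K}$. We fix such a morphism $\pi:\cX\to\PP^n_{\cO_K}$.

We call a line $\ell\subset\PP^n_{\Qb}$ good if $C_\ell=\pi^{-1}(\ell)$ is a smooth connected curve and $\pi_1(C_\ell)\to\pi_1(X)$ is surjective at every complex embedding. Apply the theorems of Bertini and Lefschetz to the preimages of $n-1$ general hyperplanes. We see that the good lines contain a dense open subset of the Grassmannian. If $\ell$ is good, then $E|_{C_\ell}$ has no non-trivial parallel subbundle, so it is stable.

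\begin{lem}\label{constant}
There is a real number $\delta$ with the following property. For every good line $\ell$ and every model $\cC\to\cX$ of $C_\ell\to X$, the pull-back of $\ov\cE$ to $\cC$ has discriminant $\delta$.
\end{lem}
\begin{proof}
The arithmetic Chern classes of $\ov\cE$ act on the arithmetic Chow groups of $\cX$, which needs only the generic fibre to be smooth \cite[Section 2.4]{GS2}. The form attached to $\hc_1^{\,2}-2r\,\hch_2$ is zero, since the metrics are projectively flat. So the degree of this class on an arithmetic cycle $(Z,g_Z)$ of dimension two does not depend on $g_Z$. We obtain a homomorphism ${\rm CH}_2(\cX)\to\mathbb R$ which is compatible with extensions of $K$. Its value on the closure of $C_\ell$ is the discriminant in question (cf. \cite[Section 2.3]{BoGS}).

It now suffices to show that this closure has the class $c_1(\pi^*\cO(1))^{n-1}\cap[\cX]$. We enlarge $K$ so that $\ell$ is defined over $K$ and the module of integral linear forms vanishing on $\ell$ is free. A basis of this module cuts out the closure $\ov\ell$ of $\ell$. Since $\pi$ is finite, the preimages of the corresponding $n-1$ hyperplanes intersect properly in $\cX$. Each component of their intersection has dimension two and is finite over $\ov\ell$, so it dominates $\ov\ell$ and is not vertical. The generic fibre of the intersection is the reduced curve $C_\ell$. Hence the intersection cycle is the closure of $C_\ell$.
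\end{proof}

Let $z=(z_1,\ldots,z_n)$ be the affine coordinates on $\PP^n$. Choose a good line defined over $K$ and not contained in the hyperplane at infinity, and let $e\in\cO_K^n$ be a non-zero vector giving its direction. For general $a\in\Qb^{\,n}$, the line $t\mapsto a+te$ is then good.

Let $\theta$ be a primitive element of $K(X)$ over $K(z)$ which is integral over $\cO_K[z]$. Let $\Phi(z,T)\in\cO_K[z,T]$ be its minimal polynomial, and let $m$ be the total degree of $\Phi$. The map $(z,\theta)$ is the normalization of the affine hypersurface $\Phi=0$, so it is an isomorphism where $\partial_T\Phi\neq0$. We choose a dense open set $X^\circ$ on which $z$ is finite, $\partial_T\Phi(z,\theta)\neq0$, and the line of direction $e$ through the image point is good.

\begin{lem}\label{frame}
Let $x\in X^\circ(\Qb)$ and let $\ell$ be the line of direction $e$ through $\pi(x)$. There is a model $\cC\to\cX$ of $C_\ell$ on which $x$ has a framing with $w(x)\leq c\,h(x)$, where $c$ does not depend on $x$.
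\end{lem}
\begin{proof}
Put $a=z(x)$, $b=\theta(x)$ and $\kappa=\partial_T\Phi(a,b)$. Let $H$ be the logarithmic height of the point $(1:a:b)$, plus one. Then $H=O(h(x))$, and the height of $\kappa$ is $O(H)$. We enlarge $K$ so that it contains $a$ and $b$ and so that the ideal of their common denominators has a generator $d$. We write ${\rm avg}$ for the mean over the embeddings of $K$. Then ${\rm avg}\log|d|\leq H$.

We begin with the finite places. Near $x$, the curve $C_\ell$ is defined by
\[
G(t,y)=d^m\,\Phi(a+te,b+y)=\gamma y+\beta t+\cdots\in\cO_K[t,y],\qquad\gamma=d^m\kappa.
\]
The polynomial
\[
G_1(\tau,v)=\gamma^{-2}G(\gamma^2\tau,\gamma v)=v+\beta\tau+\cdots
\]
still has coefficients in $\cO_K$. The scheme $G_1=0$ is smooth over $\cO_K$ along the section $\tau=v=0$, and its cotangent line there is generated by $d\tau=\gamma^{-2}dt$. Let $Z$ be a smooth connected neighbourhood of this section. Its function field is $K(C_\ell)$.

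The rational map $(1:a+\gamma^2\tau e)$ from $Z$ to $\PP^n_{\cO_K}$ is defined at every point of the section. To see this at a prime $\mathfrak p$, divide by a coordinate of $(1,a)$ of largest $\mathfrak p$-adic absolute value. We shrink $Z$ so that this map is a morphism. It lifts to $\cX$, because $Z$ is normal and $\pi$ is finite. Let $\ov Z$ be a projective closure of $Z$, and let $\cC$ be the normalization of the closure of the graph in $\ov Z\times\cX$. This is a model of $C_\ell$ which maps to $\cX$ and contains $Z$ as an open subset.

We turn to an embedding $\sigma$. The absolute values of the coefficients of $\Phi(a+te,b+y)$ have sum at most
\[
M=c_1\max(1,|a_1|,\ldots,|a_n|,|b|)^m,
\]
where $c_1\geq1$ depends only on $\Phi$ and $e$. Put $\kappa_0=\min(1,|\kappa|)$ and $\rho=(\kappa_0/4M)^2$. For $|t|<\rho$ and $|y|=\kappa_0/4M$, the terms other than $\kappa y$ have total absolute value at most $\kappa_0^2/8M<|\kappa y|$. By Rouch\'e's theorem there is exactly one root $y(t)$ inside this circle, and it is simple. It depends holomorphically on $t$ and embeds the disc $|t|<\rho$ in $C_{\ell,\sigma}$. We frame $x$ by the coordinate $t/\rho$.

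Then $\|d\tau\|=\rho/|\gamma|^2$, and so
\[
w(x)={\rm avg}\big(2m\log|d|+2\log|\kappa|-2\log\kappa_0+2\log4M\big).
\]
The means of $\log|\kappa|$ and of $-\log\kappa_0$ are at most the height of $\kappa$. The means of $\log|d|$ and of $\log4M$ are $O(H)$. Therefore $w(x)\leq c\,h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Apply Theorem~\ref{main} to the pull-back of $\ov\cE$ to the model given by Lemma~\ref{frame}. Its generic fibre is stable, its fibre at $x$ is $\ov E_x$, and its discriminant is $\delta$ by Lemma~\ref{constant}. Hence
\[
\Var(\ov E_x)\leq\frac\delta r\max\Big\{c\,h(x),\frac{r^2\delta}4\Big\}.
\]
Since $h\geq1$, this proves the theorem.
\end{proof}

\section{N\'eron's theorem for vector bundles}

In this last section we draw the consequences for heights. We use N\'eron's theorem in rank one, in the form given in \cite[Section 9.3]{BG}: on a smooth projective variety, a height attached to a numerically trivial line bundle is $O(\sqrt h)$.

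\begin{thm}\label{neron}
Let $E$ be a vector bundle of rank $r$ on a projective variety $X$ over $\Qb$, with any model. The following are equivalent.

(i). $E$ is numerically flat.

(ii). There is a constant $c$ such that $|\mu_i(\ov E_x)|\leq c\sqrt{h(x)}$ for all $i$ and all $x\in X(\Qb)$.

(iii). For all $i$, $\mu_i(\ov E_x)/h(x)$ tends to $0$ as $h(x)$ tends to infinity.
\end{thm}
\begin{proof}
Assume (i). Numerical flatness is preserved by pull-back. So, by noetherian induction, it suffices to prove the estimate on a dense open subset of $X$, with $X$ integral of positive dimension. On the open set where a resolution of singularities is an isomorphism, ample heights on $X$ and on the resolution are comparable up to constant factors. We may therefore assume that $X$ is smooth.

A numerically flat bundle on a smooth projective variety has a filtration by subbundles whose quotients are stable and have numerically trivial Chern classes. This is proved in \cite{DPS} over $\C$ and in \cite[Sections 4 and 5]{La} over any algebraically closed field. At each complex embedding, such a quotient $Q$ comes from an irreducible unitary representation of the fundamental group \cite{MR}. Thus $Q$ is of unitary type, and Theorem~\ref{generic} gives $\Var(\ov Q_x)=O(h(x))$ on a dense open set. Moreover $\det Q$ is numerically trivial, so $\mu(\ov Q_x)=O(\sqrt{h(x)})$. Hence all the slopes of $\ov Q_x$ are $O(\sqrt{h(x)})$ on this set. Remark~\ref{models} and Lemma~\ref{filt}, with all $\nu_j=0$, now give (ii).

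It is clear that (ii) implies (iii). Finally, suppose that $E$ is not nef. There are then a non-constant map $\varphi$ from a smooth projective curve to $X$ and a quotient line bundle $L$ of $\varphi^*E$ of negative degree. For some $\varepsilon>0$, we have
\[
\mu_r(\ov E_{\varphi(y)})\leq h_L(y)+O(1)\leq-\varepsilon\,h(\varphi(y))+O(1),
\]
which contradicts (iii). The same argument applies to $E^\vee$, whose fibres have the opposite slopes. So (iii) implies (i).
\end{proof}

\begin{rem}
The exponent $1/2$ cannot be lowered. Take $L=\cO(P-O)$ on an elliptic curve, with $P$ of infinite order. At the points $jP$, the height $h_L$ has order $j$ and $h$ has order $j^2$.
\end{rem}

On a curve no assumption on the bundle is needed.

\begin{thm}\label{curves}
Let $C$ be a smooth projective curve over $\Qb$, and let $h\geq1$ be a height attached to a divisor of degree one. Let $E$ be a vector bundle on $C$ whose Harder-Narasimhan slopes, repeated according to the ranks, are $\nu_1\geq\cdots\geq\nu_r$. Then, for any model and all $x\in C(\Qb)$,
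\[
\mu_i(\ov E_x)=\nu_i\,h(x)+O\big(\sqrt{h(x)}\big).
\]
\end{thm}
\begin{proof}
Refine the Harder-Narasimhan filtration of $E$ so that the quotients are stable. Let $Q$ be one of them, of slope $\nu$. It is of unitary type, and the complement of a dense open subset of $C$ is finite. So $\Var(\ov Q_x)=O(h(x))$ for all $x$ by Theorem~\ref{generic}. N\'eron's theorem, applied to $\det Q$ twisted to degree zero, gives $\mu(\ov Q_x)=\nu h(x)+O(\sqrt{h(x)})$. The result follows from Remark~\ref{models} and Lemma~\ref{filt}.
\end{proof}

Consider a system of linear equations in $N$ unknowns with coefficients in $\Qb(C)$. Its solutions define a subbundle $E\subset\cO_C^N$, of rank $r$ say. For all but finitely many $x$, the fibre $E_x\subset\Qb^N$ is the space of solutions of the specialized system. Let $\lambda_i(x)$ be the infimum of the numbers $\lambda$ such that $E_x$ contains $i$ independent vectors of logarithmic projective height at most $\lambda$.

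\begin{cor}\label{siegel}
We have $\lambda_i(x)=-\nu_i\,h(x)+O(\sqrt{h(x)})$ for $1\leq i\leq r$, where the $\nu_i$ are the Harder-Narasimhan slopes of $E$.
\end{cor}
\begin{proof}
Choose a model on which $\cE$ is a subbundle of $\cO^N$, with the induced metric. We may define heights with the euclidean norm at the archimedean places. The height of a non-zero vector is then minus the degree of the line it spans in $\ov E_x$.

A subspace spanned by lines of degree at least $-\lambda$ has minimal slope at least $-\lambda$. So (\ref{minmax}) gives $\lambda_i(x)\geq-\mu_i(\ov E_x)$. The absolute Siegel lemma of D. Roy and J. Thunder \cite{RT} states that $\sum_i\lambda_i(x)\leq-\hdeg\,\ov E_x+c(r)$, where $c(r)$ depends only on $r$. It follows that $0\leq\lambda_i(x)+\mu_i(\ov E_x)\leq c(r)$, and we apply Theorem~\ref{curves}.
\end{proof}

\begin{cor}
Let $p:Y\to C$ be a smooth projective morphism over $\Qb$, of any relative dimension. Give $E=p_*\omega_{Y/C}$ its $L^2$ metrics and any integral model. Then there is a constant $c$ such that every non-zero quotient of $H^0(Y_x,\omega_{Y_x})=E_x$ has slope at least $-c\sqrt{h(x)}$, for all $x\in C(\Qb)$.
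\end{cor}
\begin{proof}
The bundle $E$ is nef by T. Fujita's theorem \cite{Fu}. So $\nu_r\geq0$ in Theorem~\ref{curves}.
\end{proof}

\end{document}
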